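# Short proofs for bidding games with a hidden budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avni, Jecker and Žikelić studied mean-payoff poorman bidding games in which one player's budget is private. They determined the value of the uninformed player on every strongly connected graph, and the value of the informed player on the bowtie graph. The two can differ, so a value in pure strategies need not exist. We give short proofs of both theorems at full strength. For the first, one argument covers first-price and all-pay bidding. For the second, the uninformed player uses a single full-information strategy against a fictitious opponent until he learns something. As in the original, the only input is the earlier full-information theorem. An appendix proves that too.

## 1. Setting, known results, and what is new

### The game

A token moves on a finite strongly connected directed graph with vertex weights $w$. Two players, Max and Min, have budgets. In each round they simultaneously choose an *action*: a successor vertex, and a nonnegative bid not exceeding the player's remaining budget. The higher bidder moves the token, and Min wins ties.

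Payments go to the bank. Under *first-price* bidding only the winner pays the bid. Under *all-pay* bidding both players do. Strategies are pure and depend on the history of vertices and bids. Where we leave a strategy unspecified, it bids $0$.

The payoff of a path $v_0,v_1,\dots$ is $\liminf_{T}\frac1T\sum_{t<T}w(v_t)$. It does not depend on any finite prefix of the path.

Max has a public budget $B>0$. Min has a private *type* $i\in\{1,\dots,n\}$, drawn with probability $\gamma_i>0$. Type $i$ has budget $C_i$, where $0<C_1<\dots<C_n$. Put $C_0=0$ and $d_i=C_i-C_{i-1}$. Max chooses one strategy $f$, and Min chooses a strategy $g_i$ for each type. Their values are

$$
V^\downarrow=\sup_f\inf_{g_1,\dots,g_n}\sum_i\gamma_i\,\mathrm{payoff}(f,g_i),
\qquad
V^\uparrow=\inf_{g_1,\dots,g_n}\sup_f\sum_i\gamma_i\,\mathrm{payoff}(f,g_i).
$$

The definition in [1] grants an arbitrarily small extra budget to the player whose strategy is being constructed. We never use it, so our results hold under that definition as well.

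### The full-information theorem

Let $F(p)$ be the mean-payoff value of the *random-turn game* on the same graph, in which a coin gives each move to Max with probability $p$ and otherwise to Min. For $s\in[0,\infty]$ define

$$
R(s)=\begin{cases}
F\big(s/(1+s)\big)&\text{for first-price bidding},\\
F\big(\max\{0,\,1-1/s\}\big)&\text{for all-pay bidding},
\end{cases}
$$

with $R(0)=F(0)$ and $R(\infty)=F(1)$.

**Fact** ([2, 3]; for continuity see [4]). *The function $R$ is continuous and nondecreasing. Suppose Max and Min have public budgets $b,c\ge0$, not both zero. For every initial vertex and every $\varepsilon>0$:*

- *(a) Max has a strategy guaranteeing payoff at least $R(b/c)-\varepsilon$.*
- *(b) Every strategy of Max has a reply with payoff at most $R(b/c)+\varepsilon$. Under first-price bidding, one reply works against all strategies.*

The appendix proves the Fact in exactly this form.

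### The theorems of Avni, Jecker and Žikelić

Call $(s_1,\dots,s_n)\in[0,\infty)^n$ *admissible* if

$$
\sum_i s_id_i=B\qquad\text{and}\qquad R(s_1)\ge\dots\ge R(s_n).
$$

These are the admissible sequences $(x_i)$ of [1], written in the coordinates $s_i=(x_i-x_{i-1})/d_i$. They form a nonempty compact set.

**Theorem 1** ([1]). *On every strongly connected graph, under first-price or all-pay bidding,*

$$
V^\downarrow=\max_{s\text{ admissible}}\ \sum_i\gamma_iR(s_i).
$$

The *bowtie* has two vertices, of weights $0$ and $1$, and all four edges. There $F(p)=p$.

**Theorem 2** ([1]). *On the bowtie, under first-price bidding,*

$$
V^\uparrow=\sum_i\gamma_i\frac{B}{B+C_i}.
$$

**Corollary** ([1]). *A value in pure strategies need not exist.*

*Proof.* Take the first-price bowtie with $B=1$ and Min's budget uniform on $\{1,2\}$. Theorem 2 gives $V^\uparrow=5/12$. Admissible pairs have $s_1+s_2=1$, and $R(s)=s/(1+s)$ is concave. So Theorem 1 gives $V^\downarrow=R(1/2)=1/3$. ∎

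### What is new

The only earlier proofs of these theorems that I know of are those in [1]. Each theorem has an easy direction, which we keep, and a hard direction, which we simplify.

**Theorem 1, upper bound.** The proof in [1] builds an admissible sequence by backward recursion from the payoffs of near-optimal replies. Each step solves an equation by the intermediate value theorem and then bounds Max's spending by contradiction. All-pay bidding is treated separately. We instead read the sequence off directly from the most that Max can be made to spend, by taking a running minimum. This works unchanged for both payment rules.

**Theorem 2, lower bound.** This is the longest proof in [1]. Inside an induction on $n$, it runs a sequence of epochs with geometrically shrinking budgets. It maintains four invariants, distinguishes three outcomes per epoch, and proves that the epochs terminate. We remove the epochs, and with them the four invariants and the termination argument. They are unnecessary because a near-optimal full-information strategy *automatically* keeps the budget ratio from falling much: otherwise the opponent could exploit the fall. From [1] we retain the induction on $n$ and one elementary inequality, (2) below, which is proved there by Jensen's inequality.

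## 2. Proof of Theorem 1

Let $M$ denote the maximum in the statement.

### Max can guarantee $M$ up to any $\varepsilon$

This is the wallet strategy of [1]. Fix an admissible $s$ and $\varepsilon>0$. Say that the play is in *phase $i$* if $i$ is the least index such that Min has paid at most $C_i$ so far. While the play remains in phase $i$, her payments since entering it total at most $d_i$.

On entering phase $i$, Max starts the strategy of Fact (a) for budgets $(s_id_i,\,d_i)$. He reports Min's payments to this strategy as her bids, so a losing first-price bid is reported as $0$. The strategy therefore sees only bids that are legal for budget $d_i$. Altogether Max needs at most $\sum_i s_id_i=B$.

Against type $j$, the play eventually stays in some phase $i\le j$. The payoff is then at least $R(s_i)-\varepsilon\ge R(s_j)-\varepsilon$. Hence $V^\downarrow\ge M$.

### Max cannot guarantee more

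Fix a strategy $f$. Let $X_i$ be the supremum of Max's total payment over all finite histories that are consistent with $f$ and in which Min's bids are legal for budget $C_i$. Put $X_0=0$. Then $X_0\le X_1\le\dots\le X_n\le B$. Set

$$
t_i=(X_i-X_{i-1})/d_i .
$$

**Claim.** *For every $\varepsilon>0$, type $i$ can hold $f$ to payoff at most $R(t_i)+\varepsilon$.*

Let $\eta>0$. Using only budget $C_{i-1}$, Min steers the play to a history at which Max has paid an amount $x$ with $X_{i-1}-\eta\le x\le X_{i-1}$. For $i=1$ she takes the initial history. She still has at least $d_i$.

While she plays within this further budget $d_i$, Max's total payment plus his next bid never exceeds $X_i$, because she could make him pay that bid by bidding $0$. So the continuation of $f$ is legal in the full-information game with budgets $(X_i-x,\,d_i)$. By Fact (b), Min can hold it to

$$
R\big((X_i-x)/d_i\big)+\eta\ \le\ R(t_i+\eta/d_i)+\eta .
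$$

Taking $\eta$ small proves the claim.

Now let $s_i=\min\{t_1,\dots,t_i\}$. Type $i$ can imitate any poorer type, so she can hold $f$ to $R(s_i)+\varepsilon$. The sequence $s$ is nonincreasing, and

$$
\sum_i s_id_i\le\sum_i t_id_i=X_n\le B .
$$

Raise $s_1$ until the left-hand side equals $B$. This makes $s$ admissible and lowers no $R(s_i)$. So Min holds the expected payoff of $f$ to at most $M+\varepsilon$, and $V^\downarrow\le M$. ∎

## 3. Proof of Theorem 2

Write $r_i=B/(B+C_i)$ and $P=\sum_i\gamma_ir_i$. If each type plays her strategy from Fact (b), the expected payoff is at most $P+\varepsilon$. Hence $V^\uparrow\le P$.

Conversely, fix $g_1,\dots,g_n$. We show that the supremum of the expected payoff over Max's replies is at least $P$. We use induction on $n$, over all budgets and initial vertices, now also allowing $C_1=0$. The case $n=1$ is Fact (a).

Let $n\ge2$. Define a fictitious budget $C$ by

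$$
\frac{B}{B+C}=P .
$$

Since $P<r_1$, we have $C>C_1$. Fix $\theta\in(0,1)$. By Fact (a), Max has a strategy $f$ in the full-information game with budgets $(B,C)$ that guarantees payoff at least $\theta B/(\theta B+C)$.

**Max follows $f$ as long as all the $g_i$ prescribe the same action.**

During this time Min's bids are those of $g_1$, so they are legal for budget $C$. If the agreement lasts forever, the payoff is at least $\theta B/(\theta B+C)\ge\theta P$.

Otherwise, consider the first history at which the $g_i$ disagree. Suppose that Max has $b$ left and that Min has paid $y$, so $y\le C_1<C$. Then

$$
\frac{b}{C-y}\ \ge\ \frac{\theta B}{C}. \tag{1}
$$

Indeed, if (1) failed, an opponent who began with $C$ could now switch to the strategy of Fact (b) and break the guarantee of $f$.

Put $B'=B(C-y)/C>0$, so that (1) reads $b\ge\theta B'$. Put $r_i'=B'/(B'+C_i-y)$. We claim that

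$$
\sum_i\gamma_ir_i'\ \ge\ P. \tag{2}
$$

Since $P=B/(B+C)=B'/(B'+C-y)$, we have

$$
r_i-P=\frac{P\,(C-C_i)}{B+C_i},\qquad r_i'-P=\frac{P\,(C-C_i)}{B'+C_i-y}.
$$

The function $m(c)=(B+c)/(B'+c-y)$ is nonincreasing for $c\ge y$, because $B\ge B'-y$. Also $r_i-P$ has the sign of $C-C_i$. Therefore

$$
r_i'-P=m(C_i)\,(r_i-P)\ \ge\ m(C)\,(r_i-P).
$$

The right-hand side has $\gamma$-average $0$, which proves (2).

**At the disagreement, Max bids $0$.**

Min wins the round, so Max sees her action. The possible actions split the types into at least two classes. Max still has $b>0$, and type $i$ has at most $C_i-y$. Apply the induction hypothesis to each class, with the remaining budgets and the conditional probabilities. Averaging over the classes, the supremum of Max's expected payoff is at least

$$
\sum_i\gamma_i\frac{b}{b+C_i-y}\ \ge\ \sum_i\gamma_i\frac{\theta B'}{\theta B'+C_i-y}\ \ge\ \theta\sum_i\gamma_ir_i'\ \ge\ \theta P .
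$$

In both cases the supremum is at least $\theta P$. Letting $\theta\to1$ completes the induction. ∎

## Appendix. Proof of the Fact

The Fact predates [1], which uses it without proof. We prove it here to show that no difficulty is hidden in the citation.

The potential $h$ and the bid scale $S_t$ below are the "potentials" and "strengths" of [2, 5]. Bids determined by the current budgets appear in [3]. The estimate in Step 3 is the fixed-fraction betting argument of Shafer and Vovk [6, Chapter 3].

For a function $h$ on the vertices, let $h^+(v)$ and $h^-(v)$ be its maximum and minimum over the successors of $v$.

### Step 1. A potential

*There is $K\ge1$ such that, for every $p\in[0,1]$, some number $\mu$ and some function $h$ with values in $[0,K]$ satisfy*

$$
\mu+h=w+p\,h^++(1-p)\,h^- . \tag{3}
$$

This is the standard vanishing-discount argument. Suppose $p\ge\frac12$, and let $W=\max|w|$. For $\lambda\in[\frac12,1)$, the contraction principle gives a solution of $u=w+\lambda(pu^++(1-p)u^-)$, and $(1-\lambda)|u|\le W$. Put $h=u-\min u$ and $\mu=(1-\lambda)\min u$. Then

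$$
\mu+h=w+\lambda\big(p\,h^++(1-p)\,h^-\big),
\qquad\text{so}\qquad h^+\le4(h+2W).
$$

Since $h$ vanishes somewhere and the graph is strongly connected, iterating this inequality bounds $h$ by a constant $K$ independent of $p$ and $\lambda$. A subsequential limit as $\lambda\to1$ gives (3). For $p<\frac12$, solve (3) for $(-w,1-p)$ and replace $(\mu,h)$ by $(-\mu,K-h)$.

Along a path, define

$$
S_t=h^+(v_t)-h^-(v_t),\qquad \xi_t=w(v_t)-\mu+h(v_{t+1})-h(v_t).
$$

The payoff equals $\mu+\liminf_T\frac1T\sum_{t<T}\xi_t$. By (3),

$$
-pS_t\ \le\ \xi_t\ \le\ (1-p)S_t . \tag{4}
$$

In particular $|\xi_t|\le S_t\le K$. In every strategy constructed below, Max moves to a successor maximizing $h$, which gives equality on the right of (4). Min moves to a successor minimizing $h$, which gives equality on the left.

### Step 2. The function $F$

Play the random-turn game with bias $q\ge p$, and let $\chi_t$ be the indicator that Max wins toss $t$. By (4), Max can ensure $\xi_t\ge(\chi_t-p)S_t$ for all $t$, and Min can ensure the reverse inequality. The averages of the bounded martingale differences $(\chi_t-q)S_t$ tend to $0$ almost surely. Hence

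$$
\mu\le F(q)\le\mu+K(q-p).
$$

Taking $q=p$ gives $\mu=F(p)$. It follows that $F$, and hence $R$, is nondecreasing and continuous. Also, (4) with $p=0$ and with $p=1$ shows that every path has payoff in $[F(0),F(1)]$.

### Step 3. A betting estimate

*Let $0<\alpha\le1/(2K)$ and $|z_t|\le K$. If a sequence with $D_0>0$ and $D_{t+1}\ge D_t(1+\alpha z_t)$ is bounded above, then $\limsup_T\frac1T\sum_{t<T}z_t\le\alpha K^2$.*

Indeed, $\ln(1+x)\ge x-x^2$ for $|x|\le\frac12$. So $\alpha\sum_{t<T}z_t-\alpha^2K^2T\le\ln(D_T/D_0)$, which is bounded above.

### Step 4. The strategies

Fix $p\in(0,1)$, with $h$ as in Step 1 and $\alpha$ as in Step 3.

- For first-price bidding, put $\kappa=p$ and $p^*=b/(b+c)$.
- For all-pay bidding, put $\kappa=1$ and $p^*=\max\{0,1-c/b\}$, with $p^*=0$ if $b=0$.

Thus $R(b/c)=F(p^*)$. Let $b_t,c_t$ be the current budgets, and define Max's *surplus*

$$
D_t=(1-p)\,b_t-\kappa\,c_t .
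$$

Then $D_0>0$ if $p<p^*$, and $D_0<0$ if $p>p^*$.

**Part (a).** The case $p^*=0$ follows from Step 2. Otherwise take $p<p^*$. Max bids $a=\alpha S_tD_t$. This is legal while $D_t>0$, since $a\le D_t\le b_t$.

- If he wins, then $\xi_t=(1-p)S_t$, and the surplus falls by at most $(1-p)a$.
- If he loses, then $\xi_t\ge-pS_t$, and Min pays at least $a$. Under either payment rule the surplus rises by at least $pa$.

In both cases $D_{t+1}\ge D_t(1-\alpha\xi_t)>0$. Since $D_t\le b$, Step 3 with $z_t=-\xi_t$ shows that the payoff is at least $F(p)-\alpha K^2$.

**Part (b).** The case $p^*=1$ follows from Step 2. Otherwise take $p>p^*$, and put $E_t=-D_t$ and $a=\alpha S_tE_t$. Under first-price bidding, Min bids $a$. Under all-pay bidding she is replying to a given strategy, so she knows Max's next bid. She matches it if it is at most $a$, and otherwise bids $0$. Her bid is legal while $E_t>0$, since $a\le E_t\le c_t$.

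- If she wins, then $\xi_t=-pS_t$. Under either payment rule $E_t$ falls by at most $pa$.
- If she loses, then $\xi_t\le(1-p)S_t$. She pays nothing and Max pays more than $a$, so $E_t$ rises by at least $(1-p)a$.

In both cases $E_{t+1}\ge E_t(1+\alpha\xi_t)>0$. Since $E_t\le c$, Step 3 with $z_t=\xi_t$ shows that the payoff is at most $F(p)+\alpha K^2$.

In each part, taking $p$ close to $p^*$ and $\alpha$ small finishes the proof. ∎
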